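\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\hat{\mathbb{C}}}
\newcommand{\DD}{\overline{\mathbb{D}}}
\newcommand{\OR}{\mathcal{O}_{R,J_R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Mod}{mod}

\begin{document}

\title[The range of the K-theory for rational functions]{The range of the K-theory of the C*-algebras associated to rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which $C^*$-algebras arise from a rational function acting on its Julia set. Hume expressed the $K$-theory of these Kirchberg algebras through the kernel and cokernel of a matrix attached to the Herman cycles. We find the constraints on this matrix and realize every case they allow. In particular, every finite abelian group is the torsion subgroup of some $K_0$, and every finite cyclic group occurs already in degree $12$. For rational functions without Herman rings we obtain the exact list of algebras in each degree.
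\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a rational function of degree $d>1$. Under iteration of $R$, the Riemann sphere $\CC$ splits into the Julia set $J_R$ and the Fatou set $F_R$. Each component of $F_R$ eventually lands in one of finitely many cycles of components, and each such \emph{Fatou cycle} is attracting, parabolic, Siegel or Herman \cite{Su,Mi}. Herman cycles, which consist of annuli, are the hardest to find, as no periodic point is attached to them.

Kajiwara and Watatani \cite{KW} associated a $C^*$-algebra $\OR$ to the action of $R$ on $J_R$, and showed that it is a unital UCT Kirchberg algebra. By the Kirchberg--Phillips Theorem \cite{Ph}, it is determined by the triple $(K_0,[1],K_1)$. Nekrashevych \cite{Ne} computed the $K$-groups for hyperbolic post-critically finite $R$. Hume \cite{Hu} then found a formula for every $R$, and deduced that the polynomials of a given degree produce only finitely many algebras.

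Hume's formula does not say which algebras occur. It contains the kernel and cokernel of an integer matrix $H_R$, which records the position of the critical points relative to the Herman rings. These groups are evaluated in \cite{Hu} only when there are no Herman rings. The formula leaves open whether Herman rings produce any new algebra at all.

In this paper we give the complete list of the algebras $\OR$, by explicit conditions on $(K_0,[1],K_1)$. Herman rings turn out to produce arbitrary torsion in $K_0$, and the position of the unit can be arbitrary too, provided the ranks are large enough. The order of the torsion is not bounded in terms of the degree, in contrast with the polynomial case.

On the dynamical side, our arguments descend from Shishikura's work. He bounded the number of Fatou cycles and built periodic and nested Herman rings from Siegel discs \cite{S87}, and he described their configurations by trees \cite{S89}. We need a form of his bound that counts only distinct critical points in $J_R$. Related refinements are due to Epstein \cite{Ep}, to Kiwi \cite{Ki} for polynomials, and to Yang \cite{Ya}, whose results give what we need for a single Herman cycle.

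\section{Statement of Results}

\subsection{The range of the invariant}
Let $G_0$ be a finitely generated abelian group, let $u\in G_0$, and let $G_1\simeq\Z^r\oplus\Z/\omega\Z$ with $r\ge0$ and $\omega\ge1$. Write $\mu(G)$ for the least number of generators of a group $G$, and put
\[
c=\rank G_0-r,\qquad m=\mu(G_0/\Z u)+1-\rank G_0 .
\]
Thus $m$ is the least number of relations in a presentation of $G_0$ having $u$ as a generator. It is zero exactly when $G_0$ is free and $u$ belongs to a basis. Let $\tau$ be the order of the torsion subgroup of $G_0/\Z u$.

\begin{mainthm}\label{range}
A unital UCT Kirchberg algebra is isomorphic to $\OR$ for some rational function $R$ of degree greater than one if and only if $(K_0,[1],K_1)$ is a triple $(G_0,u,G_1)$ as above of one of the following types.
\begin{enumerate}
\item[(I)] $c=0$, the torsion subgroup of $G_0$ is generated by $u$, and $r<2\operatorname{ord}(u)$.
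\item[(II)] $c\ge1$ and $m=0$.
\item[(III)] $r\ge1$ and $1\le m\le\min(c/2,\,r+1)$.
\item[(IV)] $r=0$, $m=1$, $c\ge2$ and $\omega\ge\max(2,\tau)$.
\end{enumerate}
The rational functions without Herman rings give exactly the types \textup{(I)} and \textup{(II)}.
\end{mainthm}

\subsection{Degrees}
We say that $R$ \emph{realizes} a triple if it is isomorphic to the triple of $\OR$. Put $d_0=1+\lceil\max(c,r+1)/2\rceil$.

\begin{mainthm}\label{degrees}
A rational function realizing $(G_0,u,G_1)$ has degree at least $d_0$.
\begin{enumerate}
\item A triple of type \textup{(I)} is realized in degree $\operatorname{ord}(u)+1$ and in no other.
\item A triple of type \textup{(II)} is realized, without Herman rings, in every degree $d\ge d_0$.
\item A triple of type \textup{(III)} is realized in every degree $d\ge d_0+14m$.
\item For type \textup{(IV)}, the least degree is not bounded by any function of $c,r,m,\omega$.
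\end{enumerate}
\end{mainthm}

We do not determine the exact least degree for types (III) and (IV).

\subsection{The Herman matrix}
Let $c_R$ be the number of distinct critical points in $J_R$. Let $f_R$ and $h_R$ be the numbers of Fatou cycles and of Herman cycles, and $\omega_R$ the greatest common divisor of the lengths of the Fatou cycles. The matrix $H_R$, recalled in Section \ref{background}, is a homomorphism $\Z^{h_R+1}\to\Z^{c_R}\oplus\Z u$. Two such homomorphisms are \emph{equivalent} if they differ by isomorphisms of their domains and codomains, the latter fixing $u$.

\begin{mainthm}\label{matrix}
Every rational function satisfies $2h_R\le c_R$. Conversely, let $h\ge1$, $c\ge2h$, $f\ge\max(h,2)$, $\omega\ge1$, and let $M:\Z^h\to\Z^{c-1}\oplus\Z u$ be any homomorphism. In every degree $d\ge1+\lceil\max(c,f)/2\rceil+14h$ there is a rational function $R$ with $(h_R,c_R,f_R,\omega_R)=(h,c,f,\omega)$ and with $H_R$ equivalent to $\mathrm{id}_\Z\oplus M$.
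\end{mainthm}

\subsection{Applications}
Forgetting the unit gives the list up to stable isomorphism.

\begin{maincor}\label{stable}
Let $G_0,G_1$ be as above and let $T$ be the torsion subgroup of $G_0$. These are the $K$-groups of some $\OR$ if and only if either
\begin{itemize}
\item $c=0$ and $T$ is cyclic of order greater than $r/2$, or
\item $c\ge1$ and $\mu(T)\le\min(c/2,r+1)$, with $T=0$ if $G_1=0$.
\end{itemize}
In particular, every finite abelian group occurs as $T$.
\end{maincor}

\begin{maincor}\label{fixed}
The triples realized in degree two are $(\Z^{c+r},u,\Z^r\oplus\Z/\omega\Z)$ with $0\le c\le2$, $0\le r\le1$ and $\omega\ge1$, where $u=0$ if $c=0$ and $u$ is a basis vector otherwise. In each degree $d\ge12$, all the groups $\Z^2\oplus\Z/a\Z$, $a\ge1$, occur as $K_0(\OR)$.
\end{maincor}

\section{Methods}

\subsection{Constraints}
Each Herman cycle contributes one relation to $K_0$, so we must bound the number of these cycles. Following the strategy of Douady \cite{Do} and Shishikura \cite{S87}, we perturb $R$ so that neutral behaviour becomes attracting. Our perturbation comes from Runge's Theorem. It raises the degree, but the new critical values are easy to follow.

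\subsection{Realization}
Without Herman rings, we cut down an algebraic family by one equation at a time. This is a familiar use of McMullen's rigidity theorem \cite{M87}; compare \cite{De}.

With Herman rings, we realize one relation $ae+bu$ at a time and glue the results, using the disc--annulus surgery of Pilgrim and Tan \cite{PT}. The coefficient $a$ is a signed count of the rings separating two critical points. To make it large in bounded degree, we push a ring through many nested positions by a M\"obius map. A quadratic polynomial then carries it so far away that a map of small degree can send it back. For other constructions of unbounded complexity in a fixed degree, see Cui and Peng \cite{CP}.

\section{Organization}
Section \ref{background} states the results we quote. Section \ref{constraints} proves the constraints on $H_R$, and Section \ref{noherman} treats functions without Herman rings. Sections \ref{surgery} and \ref{onecycle} contain the constructions with Herman rings. The three theorems are proved in Section \ref{proofs}, and the corollaries in Section \ref{applications}.

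\section{Background}\label{background}

\subsection{Hume's formula}
Let $C_R$ be the critical set of $R$, let $C_{R,J}=C_R\cap J_R$, and let $\ind_R$ be the local degree. The transfer operator is $\Phi(g)(z)=\sum_{R(w)=z}\ind_R(w)g(w)$. If $F_R=\emptyset$, put $\omega_R=1$.

The \emph{sides} of an annulus are the two components of its complement. In each Herman cycle $Q$ we call one side of each ring \emph{positive}, so that $R$ carries the positive end of each ring to the positive end of the next. Removing all Herman rings from $\CC$ leaves finitely many compact components, which we call \emph{pieces}. Each piece meets $J_R$. For $z$ in a piece, let $H_Q(z)$ be the number of rings of $Q$ having $z$ on their positive side.

Let $\Lambda_R$ be the free abelian group with basis the constant function $1$ and the functions $H_Q$. Its elements are constant on each piece. For $g\in\Lambda_R$, the function $\Phi(g)-g$ is constant on $J_R$ (see \cite{Hu}, or Proposition \ref{RH} below), and we denote its value by $\beta(g)$. The Herman matrix is
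\[
H_R:\Lambda_R\to\Z^{C_{R,J}}\oplus\Z u,\qquad H_R(g)=\sum_{x\in C_{R,J}}g(x)e_x+\beta(g)u .
\]

\begin{thm}[{\cite[Theorem 3]{Hu}}]\label{hume}
For every rational function $R$ of degree $d>1$,
\[
K_0(\OR)\simeq\coker H_R\oplus\Z^{|f_R+h_R-1|},\qquad
K_1(\OR)\simeq\ker H_R\oplus\Z/\omega_R\Z\oplus\Z^{|f_R-1|},
\]
and $[1]$ corresponds to the class of $u$ in $\coker H_R$.
\end{thm}

\subsection{Holomorphic dynamics}
We use the following facts from \cite{Mi}. Every attracting or parabolic Fatou cycle contains a critical point. Unless the cycle is superattracting, it contains one with infinite orbit. A periodic point with multiplier $e^{2\pi i\theta}$, where $\theta$ is Diophantine, is the centre of a Siegel disc. Siegel discs and Herman rings are called \emph{rotation domains}, and $s_R$ denotes the number of Siegel cycles.

The next statement combines \cite[Theorem 2.2]{M87} with the characterizations of stability in \cite[Theorem 4.2]{M94}.

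\begin{thm}[McMullen]\label{mcmullen}
Let $(R_\kappa)_{\kappa\in X}$ be an algebraic family of rational functions, with marked critical points, over a smooth irreducible quasi-projective variety. Suppose that the $R_\kappa$ are neither all M\"obius conjugate nor all Latt\`es maps. Then the family is not stable. That is, some periodic point has non-constant multiplier, and for some marked critical point $x$ the maps $\kappa\mapsto R_\kappa^{\circ n}(x(\kappa))$, $n\ge1$, do not form a normal family.
\end{thm}

\subsection{Quasiregular maps}
By Sullivan's Straightening Theorem \cite[Chapter 5]{BF}, a quasiregular map of $\CC$ whose iterates have uniformly bounded dilatation is quasiconformally conjugate to a rational function. We keep the same names for points and sets after this conjugation.

Discs and annuli in our surgeries have smooth boundary, and $\Mod\{1<|z|<t\}=\log t$. Part (1) of the next lemma is the interpolation underlying \cite{PT}.

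\begin{lemma}\label{glue}
Let $W$ be a closed annulus with boundary curves $\gamma,\gamma'$, and let $D,D'$ be closed discs. Let $G:\gamma\to\partial D$ and $G:\gamma'\to\partial D'$ be smooth coverings preserving the boundary orientations.
\begin{enumerate}
\item If $D=D'$, then $G$ extends to a quasiregular map $W\to D$.
\item Suppose $D\cap D'=\emptyset$. Let $W^\circ\subset W$ be an essential open annulus and $k$ an integer with $k\Mod W^\circ>\Mod(\CC\setminus(D\cup D'))$. Then $G$ has a quasiregular extension which is a holomorphic covering of degree $k$ from an essential annulus in $W^\circ$ onto $\CC\setminus(D\cup D')$, and which maps the two remaining annuli into $D$ and $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $D=\DD$. Let $p,q$ be the degrees of the coverings and let $\chi(z)=\varepsilon(z^p+z^{-q})$. For small $\varepsilon$, the set $W_0=\chi^{-1}(\DD)$ is an annulus whose boundary curves cover $\partial\DD$ with degrees $p$ and $q$. Lift $G$ to an orientation-preserving diffeomorphism $\partial W\to\partial W_0$, extend it to a diffeomorphism $W\to W_0$, and compose with $\chi$.

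(2) Choose an essential annulus with analytic boundary, relatively compact in $W^\circ$, of modulus $\Mod(\CC\setminus(D\cup D'))/k$. It carries the required covering, with the boundary curve facing $\gamma$ sent to $\partial D$. Apply (1) to the two remaining annuli.
\end{proof}

We call the extension in (2) a \emph{bridge of degree $k$}. The hypothesis on orientations holds if $G$ is an orientation-preserving local diffeomorphism near $\partial W$ taking the outside of $W$ to the outside of the discs. This will always be the case.

\section{Constraints on the Herman matrix}\label{constraints}

We first express $\beta$ in terms of critical points.

\begin{prop}\label{RH}
For $g\in\Lambda_R$ we have $\beta(g)=\frac12\sum_{x\in C_R}(\ind_R(x)-1)\,g(x)$.
\end{prop}

\begin{proof}
For $g=1$ both sides equal $d-1$. For a ring $U$ in a Herman cycle $Q$, let $D_U$ be the disc on the positive side of its core curve. Extend $R|_{\overline{D_U}}$ by a homeomorphism from $\CC\setminus D_U$ onto $\CC\setminus D_{R(U)}$. The result is a branched covering of the sphere, of degree $k_U+1$ say. Counting preimages gives $\Phi(1_{D_U})=1_{D_{R(U)}}+k_U$ on $J_R$. By the Riemann--Hurwitz formula, $D_U$ contains $2k_U$ critical points, counted with multiplicity. Summing over $U\in Q$ proves the formula for $g=H_Q$.
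\end{proof}

\begin{prop}\label{FS}
At least $s_R+2h_R$ points of $C_{R,J}$ have infinite orbit. Each side of a Herman ring of period one contains such a point.
\end{prop}

\begin{proof}
We may assume that $R$ has a rotation domain. In each one choose a closed disc or annulus, of the same type as the domain, so that their union $E$ satisfies $R(E)=E$. Take them so large that every critical orbit entering a rotation domain enters $\Int E$. The curves of $\partial E$ form $s_R+2h_R$ cycles under $R$, and we assign a different critical point to each.

\emph{Step 1: a perturbation.} The open set $\mathcal B=\bigcup_{n\ge0}R^{-n}(\Int E)$ is disjoint from $\partial E$ and accumulates on all of $J_R$. Every component of $\CC\setminus E$ meets $J_R$, so $\mathcal B$ meets every component of $\CC\setminus\partial E$. Choose a set $\Pi\subset\mathcal B$ with one point in each of these components. We take its points non-periodic and in distinct grand orbits containing no critical point. We choose the coordinate so that $\infty\in\Int E\setminus\Pi$.

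Let $Z$ be the finite set formed by the parabolic periodic points and the finite critical orbits in $J_R$. Near $\partial E$, let $\xi$ be the holomorphic vector field $\pm\zeta\,\partial/\partial\zeta$ in linearizing coordinates, with signs chosen so that it points into $E$. Fix $z_0\in\Pi$ and a large integer $\ell$, and put $w(z)=\prod_{x\in Z}\bigl((z-x)/(z-z_0)\bigr)^\ell$. By Runge's Theorem, $\xi/w$ can be approximated uniformly on $\partial E$ by rational functions with poles in $\Pi$. Multiplying by $w$ gives a rational function $v$, with poles in $\Pi$, which points strictly into $E$ along $\partial E$ and vanishes to order at least $\ell$ on $Z$. For small $\varepsilon>0$ put
\[
\phi(z)=z+\varepsilon v(z),\qquad G=\phi\circ R .
\]
Then $G(\partial E)\subset\Int E$, and $G\to R$ locally uniformly off $R^{-1}(\Pi)$ as $\varepsilon\to0$.

\emph{Step 2: the critical values.} Fix disjoint collars in $E$ of the curves of $\partial E$. Take them so thin that they miss the first point in $E$ of each $R$-orbit starting in $\Pi\cup\{\infty\}\cup(C_R\cap\mathcal B)$. Say that a point \emph{enters through} a collar if the first point in $E$ of its $G$-orbit exists and lies in that collar. We claim that, for small $\varepsilon$,
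\begin{equation}\label{claim}
\begin{gathered}
\text{if $x$ is a critical point of $G$ and $G(x)$ enters through a collar,}\\
\text{then $x\in C_{R,J}$ and its $R$-orbit is infinite.}
\end{gathered}
\end{equation}

If $x\notin C_R$, then $G(x)$ is a critical value of $\phi$. A critical point $z$ of $\phi$ is either a pole or satisfies $\varepsilon v'(z)=-1$. In the second case $z$ is close to a pole of $v$, and so is $\phi(z)=z-v(z)/v'(z)$. So $G(x)$ is $\infty$ or is close to $\Pi$. The strict forward $R$-orbits of $\Pi\cup C_R$ avoid $\Pi$, so the nearby $G$-orbits follow them for any fixed number of steps. By the choice of the collars, $G(x)$ does not enter through one. The same argument applies when $x\in C_R\cap\mathcal B$.

If $x\in Z$, its $G$-orbit stays in $Z$. If $x\in C_R$ is attracted to an attracting cycle of $R$, then it is attracted to the nearby cycle of $G$ without meeting $E$. Finally, suppose that $x\in C_R$ lies in a parabolic basin. Write $R^{\circ q}(\zeta)=\zeta+a\zeta^{\nu+1}+O(\zeta^{\nu+2})$, with $a\ne0$, at the parabolic point. If $\ell\ge\nu+2$, then $G^{\circ q}$ has the same expansion, uniformly in $\varepsilon$. For a large fixed $L$, it therefore maps the petals $\{\operatorname{Re}(-1/(\nu a\zeta^\nu))>L\}$ into themselves. The $R$-orbit of $x$ enters this open set, hence so does its $G$-orbit, which never meets $E$. This proves \eqref{claim}.

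\emph{Step 3: pulling back annuli.} Let $(\gamma_j)_{j\in\Z/p\Z}$ be a cycle of curves of $\partial E$, and let $\Omega_j$ be the component of $\CC\setminus E$ adjacent to $\gamma_j$. For small $\varepsilon$, the map $G$ is injective on a fixed neighbourhood of each $\gamma_j$. The curves $G(\gamma_{j-1})$ and $\gamma_j$ bound a closed annulus $B_j^0$ in the collar of $\gamma_j$. The preimage of $B_{j+1}^0$ near $\gamma_j$ is a closed annulus $B_j^1$, bounded by $\gamma_j$ and a curve $\gamma_j^1$, with $B_j^1\setminus\gamma_j\subset\Omega_j$.

Inductively, for $n\ge1$, let $B_j^{n+1}$ be the component of $G^{-1}(B_{j+1}^n)$ containing $\gamma_j^n$. It misses $\partial E$, because $G(\partial E)\subset\Int E$, so it lies in $\Omega_j$. If it contains no critical point of $G$, then it covers $B_{j+1}^n$. The degree is one, since $G$ is injective on $\gamma_j^n$. In that case $B_j^{n+1}$ is an annulus bounded by $\gamma_j^n$ and a new curve $\gamma_j^{n+1}$, and we continue.

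Suppose that no critical point is ever met. The sets $B_j^n\setminus B_j^{n-1}$, $n\ge1$, are disjoint, since their points first reach $E$ at time $n$. Their moduli take finitely many values. By Gr\"otzsch's inequality their union is an annulus of infinite modulus, so it is a disc bounded by $\gamma_j$ with one point removed. This disc must be $\Omega_j$, and so $G(\Omega_j)\subset\overline{\Omega_{j+1}}\cup B_{j+1}^0$ for all $j$. If this happened for arbitrarily small $\varepsilon$, we would get $R(\overline{\Omega_j})\subset\overline{\Omega_{j+1}}$ for all $j$. This contradicts Montel's Theorem, as $\Omega_j$ meets $J_R$.

So for all small $\varepsilon$, some $B_j^{n+1}$ contains a critical point $x$ of $G$, and $G(x)$ enters through a collar of the cycle $(\gamma_j)$. By \eqref{claim}, $x$ lies in $C_{R,J}$ and has infinite orbit. Different cycles of curves give different points, as their collars are disjoint. The last assertion holds because $x\in\Omega_j$.
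\end{proof}

Each attracting or parabolic cycle contains a critical point, so we also recover Shishikura's bound
\begin{equation}\label{shishikura}
f_R+h_R\le2d-2 .
\end{equation}
The functions we construct will attain equality in Proposition \ref{FS}, which prevents unwanted rotation domains.

\begin{defn}
A rational function $R$ is \emph{tight} if $F_R\ne\emptyset$, there is no parabolic cycle, and exactly $s_R+2h_R$ points of $C_{R,J}$ have infinite orbit.
\end{defn}

\section{Rational functions without Herman rings}\label{noherman}

\begin{prop}\label{free}
Let $d\ge2$, $0\le c\le2d-2$, $1\le f\le2d-2$ and $\omega\ge1$. There is a tight rational function of degree $d$ with $h_R=0$ and $(c_R,f_R,\omega_R)=(c,f,\omega)$.
\end{prop}

\begin{proof}
Put $s=\min(c,f)$. Let $X_0$ be a component of the variety of rational functions of degree $d$ with $2d-2$ distinct marked critical points. We construct smooth irreducible varieties $X_k$ of dimension $2d+1-k$, for $k\le2d-2$, with finite-to-one maps $X_{k+1}\to X_k$. At any stage we may pass to a finite cover or a non-empty Zariski open set. For $k\ge1$, all maps in $X_k$ will have a non-repelling cycle. For $k<2d-2$ we have $\dim X_k>3$. So Theorem \ref{mcmullen} applies whenever $1\le k<2d-2$.

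\emph{The first $f$ steps fix multipliers.} During these steps we maintain the following condition, which holds for $X_0$: for each $n$, the maps for which $R^{\circ n}$ has a multiple fixed point form a proper subvariety.

We need a cycle with non-constant multiplier, whose period is $\omega$ if $k=0$ and a multiple of $\omega$ if $k\ge1$. For $k=0$, continue a cycle of $z^d$ of period $\omega$ on the unit circle. Its multiplier is not constant, since the multipliers of the cycles of $z^d+\kappa$ in $\mathbb C$ tend to infinity with $\kappa$.

For $k\ge1$, Theorem \ref{mcmullen} gives a periodic point $z(\kappa)$, of exact period $p$ say, with non-constant multiplier. A non-constant regular function omits only finitely many values. So at some $\kappa_0$ this multiplier is a primitive $q$th root of unity, where $q\ge2$ is a multiple of $\omega$. Then $z(\kappa_0)$ is a multiple fixed point of $R_{\kappa_0}^{\circ pq}$, while $z(\kappa)$ is generically a simple one. Hence a second branch of the variety $\{R_\kappa^{\circ pq}(z)=z\}$ passes through $(\kappa_0,z(\kappa_0))$. Its generic point has exact period $pq$, because $z(\kappa_0)$ is not a multiple fixed point of any lower iterate. On this branch $(R_\kappa^{\circ pq})'(z)$ takes the value $1$, but by our condition it is not identically $1$. This is the required cycle.

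Mark this cycle, and let $X_{k+1}$ be a component of a level set of its multiplier. In $s$ of the $f$ steps take the value $e^{2\pi i\theta}$ with $\theta$ Diophantine, and in the others take a value in $\mathbb D\setminus\{0\}$. We choose distinct values, so the marked cycles are distinct. Uncountably many values are available. Our condition concerns only countably many irreducible hypersurfaces, so it persists for all but countably many values.

\emph{The remaining $2d-2-f$ steps fix critical orbits.} In $c-s$ of these steps we proceed as follows; note that $c-s\le 2d-2-f$. By Theorem \ref{mcmullen}, the orbit of some marked critical point $x$ is not normal near some parameter. This point is not one treated earlier. Continue a repelling cycle of period $p\ge3$ from that parameter. By Montel's Theorem, some $R^{\circ l}(x)$ lies on this cycle at a nearby parameter $\kappa_1$. Let $X_{k+1}$ be a component through $\kappa_1$ of the hypersurface $R^{\circ(l+p)}(x)=R^{\circ l}(x)$. Remove from it the proper subvariety on which the cycle of $R^{\circ l}(x)$ is superattracting or is one of the $f$ marked cycles.

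In the other steps, first mark three distinct iterated preimages of a point $y$ of the first marked cycle. They exist because that cycle is not superattracting. Theorem \ref{mcmullen} and Montel's Theorem now give a new critical point $x$ and a non-empty hypersurface $R^{\circ l}(x)=y$. Let $X_{k+1}$ be a component of it.

\emph{Conclusion.} Take $R$ in $X_{2d-2}$. At most $f$ of its critical points have infinite orbit. The marked attracting cycles use $f-s$ of them, and by Proposition \ref{FS} the marked Siegel cycles use $s$ more, lying in $J_R$. So any further Fatou cycle would be superattracting, which we have excluded. Hence the $c-s$ critical points that land on unmarked cycles lie in $J_R$, and those that land on $y$ lie in $F_R$. Thus $R$ is tight and has the required invariants.
\end{proof}

\section{Surgery on tight rational functions}\label{surgery}

Let $R$ be tight. A closed round disc $U\subset F_R$ is \emph{free} if $R$ is injective near $U$, the sets $R(U)$ and $R^{\circ2}(U)$ are disjoint, and $U$ misses the closure of $\bigcup_{n\ge1}R^{\circ n}(U\cup C_R)$. A free disc meets no rotation domain and contains no periodic point.

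Every piece $X$ contains a free disc. Indeed, $R$ is injective on the union of the rotation domains, so some non-exceptional Fatou point lies outside it. Its iterated preimages avoid the rotation domains and accumulate on $X\cap J_R$. So $X$ contains a Fatou component that is not a rotation domain. In this component, orbits accumulate at most at an attracting periodic point, and a small disc about a generic point is free.

\begin{prop}\label{operations}
\begin{enumerate}
\item \textup{(Blow-up.)} Let $R$ be tight of degree $d$, let $X$ be a piece, and let $e\ge1$ and $0\le j\le2e-2$. There is a tight function of degree $d+e$ with the same Fatou cycles and pieces. Its critical points are those of $R$ and $2e$ new ones in $X$, counted with multiplicity. Its critical points in the Julia set are those of $R$ and $j$ of the new ones.
\item \textup{(Sum.)} For $i=1,2$, let $R_i$ be tight of degree $d_i$ and let $X_i$ be a piece of $R_i$. There is a tight function of degree $d_1+d_2+2$ whose Fatou cycles, and whose critical points in the Julia set, are those of $R_1$ and $R_2$ together. Its pieces are those of $R_1$ and $R_2$, with $X_1$ and $X_2$ merged. Its critical points are the old ones and four new ones in the merged piece, counted with multiplicity.
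\end{enumerate}
Here Fatou cycles keep their types and lengths, and old critical points keep their positions relative to the Herman rings.
\end{prop}

\begin{proof}
(1) Take a free disc $U\subset X$ and put $D=R(U)$. By Riemann's Existence Theorem, there is a rational function $T$ of degree $e$ with any $2e-2$ prescribed distinct critical values. Take $j$ of them to be repelling periodic points of $R$, and the others in $R^{\circ2}(U)$. Then $T$ maps some closed disc $D'$ homeomorphically onto $D$. After precomposing with a M\"obius map, we may assume that $U'=\CC\setminus\Int D'$ lies in $\Int U$. Define $G=R$ outside $U$ and $G=T$ on $U'$, and map the annulus between them into $D$ by Lemma \ref{glue}(1). A point outside $D$ has $d+e$ preimages, so $U$ contains $2e$ critical points.

(2) Take free discs $U_i\subset X_i$. Conjugate so that $U_1=\DD$ and $U_2=\{|z|\ge1\}$, and then rescale $R_2$ so that $U_2=\{|z|\ge1/t\}$. Define $G=R_i$ outside $U_i$. The annulus between the discs $R_1(U_1)$ and $R_2(U_2)$ has modulus at most $\log t+O(1)$. For large $t$ we can therefore fill in $\{1/t\le|z|\le1\}$ by a bridge of degree $2$. The degree of $G$ is $d_1+d_2+2$.

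In both cases, every point where $G$ is not holomorphic is sent into the image of a free disc, and follows an old orbit from then on. So $G$ can be straightened. It agrees with the old maps near their Julia sets and attracting orbits, and on their rotation domains. Attracting and repelling orbits are preserved by topological conjugacy. Hence the old Julia sets lie in the new one, the old attracting orbits remain attracting, and the old rotation domains remain Fatou components.

Consider a critical point other than the old ones in the Julia sets and the $j$ chosen ones. After one step it follows an old Fatou orbit, so it converges to an old attracting orbit or lands in an old rotation domain. This identifies the critical points in the new Julia set, and rules out new attracting or parabolic cycles. The number of them with infinite orbit has not grown, so Proposition \ref{FS} rules out new rotation domains.
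\end{proof}

By Proposition \ref{RH}, a blow-up increases $\beta(g)$ by $e\,g(X)$. In a sum, a function $g\in\Lambda_{R_1}$ vanishing on $X_1$ extends by zero over the pieces of $R_2$, and $\beta(g)$ does not change.

\section{Rational functions with one Herman cycle}\label{onecycle}

\subsection{A model on two spheres}
We begin with a variant of Shishikura's surgery in which the two relevant critical points lie on different spheres. Let $\Sigma_1,\Sigma_2$ be copies of $\CC$, each containing a copy of $A=\{1/2<|z|<2\}$. Maps $P_1:\Sigma_1\to\Sigma_2$ and $P_2:\Sigma_2\to\Sigma_1$ define a self-map $P$ of $\Sigma_1\sqcup\Sigma_2$. A point is \emph{captured} if its $P$-orbit enters $A$.

\begin{lemma}\label{model}
There are smooth quasiregular maps $P_1,P_2$ of degree two, which are local diffeomorphisms away from their critical points, with the following properties.
\begin{enumerate}
\item $P_i$ restricts to a diffeomorphism of $\overline A$ preserving each boundary circle, and is holomorphic outside $P_i^{-1}(\overline A)$.
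\item $P_2\circ P_1$ is quasiconformally conjugate on $A$ to an irrational rotation.
\item Both critical points of $P_1$ lie in $\{|z|>2\}$, and both of $P_2$ lie in $\{|z|<1/2\}$.
\item One critical point of each $P_i$ is captured, and so are $0$ and $\infty$ in both spheres.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=e^{2\pi i\theta}$ with $\theta$ Diophantine, and let $S_0(z)=\lambda z/(1+z)^2$. This map has a Siegel disc at $0$. Its critical points are $\pm1$, and $-1\mapsto\infty\mapsto0$. Choose closed invariant discs $\Delta_1\subset\Int\Delta_2$ in the Siegel disc, and a point $z_*\notin\Delta_2$ with $S_0(z_*)\in\Int\Delta_2\setminus\Delta_1$. Let $\psi$ be a diffeomorphism of $\CC$ which maps $\Delta_1$ conformally onto $\DD$, fixing $0$, and maps $\CC\setminus\Delta_2$ conformally onto $\{|z|>2\}$, with $\psi(z_*)=\infty$. Put
\[
S=\psi\circ S_0\circ\psi^{-1},\qquad P_1=\lambda^{-1}S,\qquad P_2(z)=1\big/\,\overline{S(1/\bar z)} .
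\]
Then (1) and (3) hold. Also $P_1(z)=z$ for $|z|\le1$ and $P_2(z)=\lambda z$ for $|z|\ge1$. So $P_2\circ P_1$ equals $S$ on the outer half of $A$ and its reflection $P_2$ on the inner half. Reflecting the linearizing map of $S$ in the unit circle gives (2).

We have $P_1(\infty)\in A$, $P_2(0)\in A$, $P_1(0)=0$ and $P_2(\infty)=\infty$. So $0$ and $\infty$ are captured in both spheres. After three steps of $P$, the critical point $\psi(-1)$ of $P_1$ reaches $0$, and the reflected critical point of $P_2$ reaches $\infty$. This proves (4).
\end{proof}

\subsection{Nesting the rings}

\begin{prop}\label{nest}
Let $N,n\ge0$ and $a\in\{0,\dots,N\}\cup\{2,\dots,N+2\}$. There is a tight rational function $R$ of degree $11+\lfloor(5N+3)/2^n\rfloor$ whose only Fatou cycle is a Herman cycle $Q$ of length $N+n+2$, and with $C_{R,J}=\{x_1,x_2\}$. The function $g=H_Q-H_Q(x_1)$ satisfies $g(x_2)=a$ and takes each of the values $0,\dots,\max(N,1)$. If $a=0$, then $\beta(g)=0$.
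\end{prop}

\begin{proof}
Let $x_i$ be the critical point of $P_i$ other than the captured one in Lemma \ref{model}(4). We call one side of $A$ positive, the same in both spheres, so that $x_1$ and $x_2$ lie on sides of opposite signs. If $a\le N$, we put $x_1$ on the positive side and set $j=a$. Otherwise we put $x_1$ on the negative side and set $j=a-2$. In both cases $0\le j\le N$.

\emph{Step 1: holes.} The set of captured points is open. So we can choose captured points outside $\overline A$ as follows: $z_1\in\Sigma_1$ on the positive side, $y,v\in\Sigma_1$ on the negative side, and $z_2\in\Sigma_2$ on the negative side. We take them in four distinct grand orbits containing no critical point. Let $U_1,Y,V,U_2$ be small closed round discs about $z_1,y,v,z_2$, on which $P$ is injective.

Let $E=E_1\sqcup E_2$ be the union of the two copies of $\overline A$ with the strict forward orbits of these four discs and of the two captured critical points. If the discs are small enough, then $E$ is compact and disjoint from them, $P(E)\subset E$, and a fixed iterate of $P$ sends the discs into $A$. Change coordinates by M\"obius maps so that $z_1=0$ and $y=\infty$ in $\Sigma_1$, and so that $\Sigma_2\setminus\Int U_2=\DD$. Now $E_1$ and $V$ are compact subsets of $\mathbb C\setminus\{0\}$.

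\emph{Step 2: embeddings.} Let $t$ be large. All asymptotic notation refers to $t\to\infty$ with the previous choices fixed. Put $\rho=t^{2^{n+1}}$ and
\[
q(z)=z^2+t^2,\qquad \alpha_0(\zeta)=\frac{t^3\zeta}{1+t\zeta}=t^2-\frac{t^2}{1+t\zeta},\qquad \alpha_i(\zeta)=\alpha_0(t^{-5i}\zeta).
\]
The M\"obius map $\sigma=\alpha_0\circ\alpha_1^{-1}$ satisfies $\sigma\circ\alpha_i=\alpha_{i-1}$. For $i\ge1$ we have $\alpha_i(\zeta)\sim t^{3-5i}\zeta$ on compact subsets of $\mathbb C$.

The disc $B=\alpha_0(\Sigma_1\setminus\Int U_1)$ lies within distance $O(t)$ of $t^2$. Hence $q^{\circ i}\sim t^{2^{i+1}}$ on $B$, for $0\le i\le n$. The sets $q^{\circ i}(B)$ are therefore disjoint and lie in the right half-plane, where $q$ is injective. So we have conformal embeddings
\[
\iota_1=q^{\circ n}\circ\alpha_0\ \text{ on }\Sigma_1\setminus\Int U_1,\qquad
\iota_2(\zeta)=\alpha_{j+1}\bigl(v+t^{-5(N-j)-1}\zeta\bigr)\ \text{ on }\Sigma_2\setminus\Int U_2 .
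\]
Note that $|\iota_1|\sim\rho$ and $|\iota_2'|\sim t^{-5N-3}$. We will use the closed discs
\begin{gather*}
D_0=\{|z-t^2|\le1\},\qquad D_\infty=\{|z-t^2|\ge4\rho\},\\
D_1=\iota_2(P_1(U_1)),\qquad D_2=\alpha_N(P_2(U_2)),\qquad D_3=\alpha_j(V).
\end{gather*}
Here $D_0=\alpha_0(\{|\zeta+1/t|\ge t\})\subset\alpha_0(Y)$, and the complement of $\sigma^{-1}(D_0)$ is a disc on whose boundary $|z|\sim1/t$.

\emph{Step 3: the map.} Define $G$ on four disjoint compact sets as follows.
\[
\begin{array}{l|l|l}
\text{set}&G&\text{image of the boundary}\\\hline
K_1=\iota_1(\Sigma_1\setminus\Int U_1)&\iota_2\circ P_1\circ\iota_1^{-1}&\partial D_1\\
K_2=\iota_2(\Sigma_2\setminus\Int U_2)&\alpha_N\circ P_2\circ\iota_2^{-1}&\partial D_2\\
K_3=\CC\setminus\Int\sigma^{-1}(D_3\cup D_0)&\sigma&\partial D_3\cup\partial D_0\\
K_4=\{1\le|z|\le2\sqrt\rho\}&q&\partial D_0\cup\partial D_\infty
\end{array}
\]
In the first row, $\iota_2$ is regarded as a M\"obius map on all of $\Sigma_2$. The complement of these sets consists of three annuli $W_{23},W_{34},W_{41}$, where $W_{kl}$ lies between $K_k$ and $K_l$. We fill them by Lemma \ref{glue}.

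We map $W_{34}$ into $D_0$.

The annulus $W_{23}=\Int\alpha_{j+1}(V)\setminus K_2$ has modulus $(5(N-j)+1)\log t+O(1)$. Under $\alpha_j^{-1}$, the discs $D_3$ and $D_2$ become $V$ and $t^{-5(N-j)}P_2(U_2)$. These are disjoint, and the annulus between them has modulus at most $5(N-j)\log t+O(1)$. So we can fill $W_{23}$ by a bridge of degree $1$.

The annulus $W_{41}$ contains the essential annulus $W^\circ=\{2\sqrt\rho<|z|<\rho/2\}$, of modulus $2^n\log t+O(1)$. The disc $D_1$ lies in $\mathbb D$ and contains a round disc of radius comparable to $t^{-5N-3}$. So the annulus between $D_1$ and $D_\infty$ has modulus at most $(2^{n+1}+5N+3)\log t+O(1)$. We fill $W_{41}$ by a bridge of degree
\[
k=3+\lfloor(5N+3)/2^n\rfloor
\]
whose holomorphic part lies in $W^\circ$. The disc $D_\infty$ then lies in the remaining annulus adjacent to $K_1$, so $G(D_\infty)\subset D_1$.

Counting the preimages of a point outside the five discs, we find that $G$ has degree $(2+2+1+2)+1+k=8+k$, as required.

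\emph{Step 4: straightening.} For $1\le i\le N$, the set $\alpha_i(E_1)$ lies in $K_3$. Indeed, it misses the hole $\sigma^{-1}(D_3)=\alpha_{j+1}(V)$: for $i=j+1$ because $E_1\cap V=\emptyset$, and otherwise because the scales differ. Likewise $\alpha_i(V)\subset K_3$ for $1\le i\le j$. Also $q^{\circ i}(B)\subset K_4$ for $i<n$. Hence $G$ maps
\begin{multline*}
\alpha_N(E_1)\to\dots\to\alpha_0(E_1)\to q(\alpha_0(E_1))\to\dots\\
\to\iota_1(E_1)\to\iota_2(E_2)\to\alpha_N(E_1),
\end{multline*}
and the return map is conjugate to $P_2\circ P_1$. In particular, the copies of $A$ in these sets form a cycle of $p=N+n+2$ disjoint annuli, on which the iterates of $G$ have bounded dilatation.

Each of the five discs is sent into these annuli by some iterate. The discs $D_1$ and $D_2$ lie in the displayed sets, and $G(D_\infty)\subset D_1$. The discs $D_0$ and $D_3$ are carried into $\iota_1(Y)$ and $\iota_1(V)$, and from there into $\iota_2(E_2)$. In each case the orbit then follows that of one of $U_1,U_2,Y,V$ under $P$.

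With Lemma \ref{model}(1), this shows that a fixed iterate sends every point where $G$ is not holomorphic into the closed annuli. So the iterates of $G$ have bounded dilatation, and $G$ is conjugate to a rational function $R$. It also shows that every critical point other than $x_1\in K_1$ and $x_2\in K_2$ eventually lands in the annuli.

\emph{Step 5: the Fatou set.} On each annulus, $R^{\circ p}$ is conjugate to an irrational rotation. So the annuli lie in a cycle $Q$ of rotation domains. An iterate of $R$ preserving a rotation domain preserves each of its invariant circles, so $Q$ has length exactly $p$. If $Q$ were a Siegel cycle, then all the positive sides of the annuli, or all the negative sides, would lie in Siegel discs. But $x_1$ and $x_2$ lie on sides of opposite signs of $\iota_1(A)$ and $\iota_2(A)$. So $Q$ is a Herman cycle.

By Proposition \ref{FS}, the points $x_1,x_2$ lie in $J_R$ and have infinite orbits, and there are no other rotation domains. No critical point is left for an attracting or parabolic cycle. So $R$ is tight and $Q$ is its only Fatou cycle.

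\emph{Step 6: the function $H_Q$.} We may count sides of our annuli in place of sides of the Herman rings. Let $g_0$ be $H_Q$ minus its value on the unit circle. The unit circle lies on the negative side of $\iota_2(A)$ and of the nested annuli $\alpha_1(A),\dots,\alpha_N(A)$. It lies on the positive side of the annuli $q^{\circ i}(\alpha_0(A))$, whose negative sides are disjoint. Moving inwards through the nested annuli, $g_0$ takes the values $0,1,\dots,N$. It equals $j$ on $W_{23}$. In $K_2$ it equals $j$ on the negative side of $\iota_2(A)$ and $j+1$ on the positive side. In $K_1$ it equals $0$ on the positive side of $\iota_1(A)$ and $-1$ on the negative side.

If $x_1$ is on the positive side, then $g=g_0$ and $g(x_2)=j=a$. Otherwise $g=g_0+1$ and $g(x_2)=j+2=a$. In both cases $g$ takes the stated values. If $a=0$, then by Lemma \ref{model}(3) the function $g$ vanishes at every critical point, so $\beta(g)=0$ by Proposition \ref{RH}.
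\end{proof}

A \emph{block of type $(a,b)$} is a tight rational function whose only Fatou cycle is a Herman cycle $Q$, with $C_{R,J}=\{x_1,x_2\}$, such that $g=H_Q-H_Q(x_1)$ satisfies $g(x_2)=a$ and $\beta(g)\in b+a\Z$. Its \emph{length} is that of $Q$, and its \emph{base} is the piece containing $x_1$.

\begin{cor}\label{blocks}
Let $a,b\ge0$ be integers.
\begin{enumerate}
\item There are blocks of type $(a,b)$ and degree $12$ of every sufficiently large length.
\item If $a\ne1$, there are blocks of type $(a,b)$ of every length $p\ge\max(a,2)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply Proposition \ref{nest} with $N=\max(a,b)$ and any $n$ such that $2^n>5N+3$. The degree is $11$. There is $l\in\{0,\dots,N\}$ with $\beta(g)+l\in b+a\Z$. Blow up once, with $e=1$, in a piece where $g=l$.

(2) Apply Proposition \ref{nest} with $N=p-2$ and $n=0$. Blow up repeatedly, with $e=1$, in a piece where $g=1$, until $\beta(g)\in b+a\Z$.
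\end{proof}

\section{The range of the $K$-theory}\label{proofs}

We use the following normal form. Let $M:\Z^h\to\Z^l\oplus\Z u$ be a homomorphism with $h\le l$. Put its first component in Smith normal form and adjust signs. This gives bases of $\Z^h$ and $\Z^l$ in which the columns of $M$ are
\begin{equation}\label{normal}
a_ie_i+b_iu,\qquad a_i,b_i\ge0,\qquad i=1,\dots,h .
\end{equation}

\begin{proof}[Proof of Theorem \ref{matrix}]
The inequality is part of Proposition \ref{FS}. For the converse, put $M$ in the form \eqref{normal}. By Corollary \ref{blocks}(1), for large $L$ there are blocks of types $(a_i,b_i)$ and degree $12$, the first of length $L\omega$ and the others of length $(L+1)\omega$. Form their sum along their bases. It has degree $14h-2$; let $X$ be the merged piece.

If $f>h$, Proposition \ref{free} gives a tight function of degree $d-14h$, without Herman rings, with invariants $(c-2h,f-h,\omega)$. Take the sum with it along $X$. If $f=h$, then $h\ge2$, so the lengths already have greatest common divisor $\omega$. In that case blow up in $X$, with $e=d-14h+2$ and $j=c-2h$. Either way we obtain $R$ of degree $d$ with the required invariants.

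Let $g_i,x_{1,i},x_{2,i}$ be the function and the critical points of the $i$th block. Then $1,g_1,\dots,g_h$ is a basis of $\Lambda_R$. On $C_{R,J}$, the function $g_i$ vanishes except possibly at $x_{2,i}$. Hence
\[
H_R(g_i)=a_i(e_{x_{2,i}}+l_iu)+b_iu
\]
for some integers $l_i$. In the standard basis of the codomain, replace each $e_{x_{2,i}}$ by $e_{x_{2,i}}+l_iu$, and replace $e_{x_{1,1}}$ by $H_R(1)=\sum_xe_x+(d-1)u$. In the new basis $H_R=\mathrm{id}_\Z\oplus M$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{range} and \ref{degrees}]
By \cite{KW} and \cite{Ph}, it suffices to determine which triples are realized, and in which degrees.

\emph{Necessity.} Let $R$ have degree $d$ and triple $(G_0,u,G_1)$. By Theorem \ref{hume}, the groups have the stated form, $\omega=\omega_R$, and
\[
r=\rank\ker H_R+|f_R-1|,\qquad c=c_R .
\]
As $H_R(1)\ne0$, the kernel has rank at most $h_R$. If $f_R\ge1$, then \eqref{shishikura} gives $r+1\le2d-2$. If $f_R=0$, then $r=1$ and the same bound holds. Since also $c\le2d-2$, we get $d\ge d_0$.

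If $c=0$, then $h_R=0$ by Proposition \ref{FS}, and $\coker H_R=\Z/(d-1)\Z$ is generated by $u$. So $d=\operatorname{ord}(u)+1$, and the triple has type (I).

Let $c\ge1$. The relation $H_R(1)$ eliminates one generator $e_x$. This leaves a presentation of $G_0$ with $u$ as a generator and $h_R$ relations. Hence
\[
m\le h_R\le\min(c/2,f_R)\le\min(c/2,r+1).
\]
So the triple has type (II) if $m=0$, and in particular if $h_R=0$. It has type (III) if $m\ge1$ and $r\ge1$.

In the remaining case $r=0$ and $m=h_R=f_R=1$. Then $c\ge2$, and the only Fatou cycle is a Herman cycle $Q$ of length $\omega$. Let $a\ge0$ be the greatest common divisor of the numbers $H_Q(x)-H_Q(x')$, for $x,x'\in C_{R,J}$. Theorem \ref{hume} gives
\begin{equation}\label{quotient}
G_0/\Z u\simeq\Z^{c-1}\oplus\Z/a\Z .
\end{equation}
Since $0\le H_Q\le\omega$, we have $a\le\omega$, and so $\tau\le\omega$. If $\omega=1$, then $a=1$ by the last assertion of Proposition \ref{FS}, and \eqref{quotient} gives $m=0$, a contradiction. So the triple has type (IV).

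\emph{Sufficiency.} For types (I) and (II), apply Proposition \ref{free} with $f=r+1$. Take $d=\operatorname{ord}(u)+1$ for type (I), and any $d\ge d_0$ for type (II). By Theorem \ref{hume}, the resulting function realizes the triple.

For types (III) and (IV), the group $G_0$ is generated by $u$ and $\mu(G_0/\Z u)=c+r+m-1$ further elements. The group of relations is free of rank $m$, and we put it in the form \eqref{normal}. Since $m\le c-1$, we obtain an injective homomorphism $M:\Z^m\to\Z^{c-1}\oplus\Z u$ and an isomorphism
\[
G_0\simeq\coker M\oplus\Z^{r+m}
\]
preserving $u$. By Theorem \ref{hume}, it suffices to find $R$ with $h_R=m$, $f_R=r+1$, $\omega_R=\omega$ and $H_R$ equivalent to $\mathrm{id}_\Z\oplus M$.

For type (III), Theorem \ref{matrix} provides such an $R$ in every degree $d\ge d_0+14m$. For type (IV) there is a single relation $ae_1+bu$. We have $a\ne1$, as the number of generators is minimal, and either $a=0$ or $a=\tau$. So $\omega\ge\max(a,2)$, and Corollary \ref{blocks}(2) gives a block of type $(a,b)$ and length $\omega$. Blow it up in its base with $j=c-2$. The last paragraph of the previous proof shows that the result has the required matrix.

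\emph{Unbounded degrees in type} (IV). Let $G_0=\Z^2\oplus\Z/b\Z$ with $u$ generating the torsion, and let $G_1=\Z/2\Z$. This triple has type (IV), and $(c,r,m,\omega)=(2,0,1,2)$ for every $b\ge1$. Suppose $R$ realizes it. By \eqref{quotient} we have $a=0$, so $g=H_Q-H_Q(x)$ vanishes on $C_{R,J}$ for any $x\in C_{R,J}$. Hence $b=|\beta(g)|$. As $|g|\le2$, Proposition \ref{RH} gives $b\le2(d-1)$.
\end{proof}

\section{Applications}\label{applications}

\begin{proof}[Proof of Corollary \ref{stable}]
For any $u$, the group $G_0$ has a presentation with $m$ relations, so $\mu(T)\le m$. The conditions are therefore necessary, by Theorem \ref{range}. Conversely, we choose $u$ so that the triple has one of the four types. If $c=0$, let $u$ generate $T$; this gives type (I). If $c\ge1$, $r=0$ and $T\ne0$, then $T$ is cyclic and we again let $u$ generate it. Then $m=\tau=1$, which gives type (IV). In all other cases let $u$ generate a direct summand isomorphic to $\Z$. Then $m=\mu(T)$, which gives type (II) or (III).
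\end{proof}

\begin{proof}[Proof of Corollary \ref{fixed}]
Quadratic rational functions have no Herman rings \cite[Theorem 3]{S87}. By Theorems \ref{range} and \ref{degrees}, they realize exactly the triples of type (I) with $u=0$ and those of type (II) with $d_0=2$. This is the stated list.

For the second assertion, take a block of type $(a,0)$ and degree $12$. If $d>12$, blow it up in its base with $e=d-12$ and $j=0$. Then $\coker H_R\simeq\Z\oplus\Z/a\Z$ and $f_R=h_R=1$, so $K_0(\OR)\simeq\Z^2\oplus\Z/a\Z$.
\end{proof}

\end{document}
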